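# Almost all presentations of a finite simple group are totally non-congruence

Claude

*Autonomous unpublished manuscript*

**Abstract.** Chen, Lubotzky and Tiep proved that every non-abelian finite simple group $S$ has a generating pair $u,v$ with $|u|,|v|,|uv|$ pairwise coprime. They deduced that $S$ has a totally non-congruence presentation, and conjectured that almost all presentations of $S$ are non-congruence. We prove that almost all presentations are *totally* non-congruence, with a quantitative error term. For alternating groups and classical groups of large rank, we also prove that almost every generating pair is Nielsen equivalent to a pair with $|u|,|v|,|uv|$ pairwise coprime.

## 1. Introduction

A *presentation* of a finite group $G$ is an epimorphism $\varphi:F_2=\langle a,b\rangle\to G$, or equivalently a generating pair $(x,y)=(\varphi(a),\varphi(b))$. Let $\mathrm{Aut}^+(F_2)$ be the group of automorphisms with determinant $1$ on $\mathbb Z^2$. Its orbits on $G^2=\mathrm{Hom}(F_2,G)$ will be called *Nielsen classes*.

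The group $\mathrm{Out}^+(F_2)=\mathrm{SL}_2(\mathbb Z)$ acts on presentations modulo $\mathrm{Inn}(G)$. Let $\Gamma_\varphi$ be the stabilizer of $\varphi$. The presentation is *non-congruence* if $\Gamma_\varphi$ is not a congruence subgroup. It is *totally non-congruence* if $\Gamma_\varphi$ is a proper subgroup that surjects onto $\mathrm{SL}_2(\mathbb Z/m)$ for every $m$.

Call a pair $(u,v)$ *coprime* if the orders $|u|,|v|,|uv|$ are pairwise coprime.

### Previous results

Chen [Ch1] showed that coprime generating pairs are totally non-congruence, and found non-congruence presentations of $A_n$ and $\mathrm{PSL}_2(p)$. Related criteria, which work one prime at a time, are due to Schlage-Puchta and Weitze-Schmithüsen [SW] and to Thevis [Th].

The best general result we know is that of Chen, Lubotzky and Tiep [CLT1, Theorem 1 and Corollary 3]. Every non-abelian finite simple group $S$ has *at least one* coprime generating pair, and hence at least one totally non-congruence presentation. Infinitely many simple groups also have congruence presentations [CLT2]. The same authors conjectured that these are rare.

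**Conjecture** ([CLT1, Conjecture 4]). The proportion of presentations of $S$ that are non-congruence tends to $1$ as $|S|\to\infty$.

For $\mathrm{SL}_2(p)$ with $p$ a large prime, the Nielsen classes of generating pairs are now classified, by work beginning with Bourgain, Gamburd and Sarnak [BGS]; see [KN, Ch2, J]. We know of no such classification for general simple groups, and our proofs do not need one.

### New results

Define a Nielsen invariant
$$\delta(x,y)=\gcd\{\,|u|\cdot|v| : (u,v)\text{ lies in the Nielsen class of }(x,y)\,\}.$$
The class of $(u,v)$ contains $(uv,v)$ and $(u,vu)$. So $\delta=1$ on every class that contains a coprime pair.

Throughout, $C,c>0$ and all implied constants are absolute, and $C,c$ may change from line to line. For a group of Lie type, $r$ is the rank of the ambient algebraic group and $q$ is the usual field parameter. For Suzuki and Ree groups, $q^2$ is the field size.

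**Theorem A.** *Let $S$ be a non-abelian finite simple group. The proportion of generating pairs $(x,y)$ of $S$ with $\delta(x,y)>1$ is*
$$O\big((\log n)^C/n\big)\ \text{ if } S=A_n,\qquad O\big(q^{-1/3}e^{-cr^{1/4}}\big)\ \text{ if } S \text{ is of Lie type}.$$
*Every generating pair with $\delta=1$ is totally non-congruence. Hence the proportion of totally non-congruence presentations of $S$ tends to $1$ as $|S|\to\infty$.*

This proves the conjecture in a stronger form, and improves "at least one" in [CLT1, Corollary 3] to "almost all". The next theorem makes the corresponding improvement to coprime generation in large rank.

**Theorem B.** *The proportion of generating pairs of $S$ whose Nielsen class contains no coprime pair is $O((\log n)^C/n)$ if $S=A_n$. It is $O((\log r)^C/r)$, uniformly in $q$, if $S$ is a simple classical group of rank $r\ge2$.*

Passing to the Nielsen class is necessary. Only a proportion $O(n^{-1/2})$ of the elements of $A_n$ have odd order, so only a proportion $O(1/n)$ of its pairs are coprime.

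Both theorems are asymptotic, so they do not replace [CLT1] for small groups. Theorem B gives no information in bounded rank, whereas Theorem A covers all infinite families.

The method is to move along the cosets $x\langle y\rangle$ and $y\langle x\rangle$ until a prescribed normal subset is reached. This strategy comes from [BGS]. We replace the point counts on curves used there by a second-moment estimate in the spirit of Gowers [Go].

The probability that a pair generates $S$ tends to $1$ as $|S|\to\infty$ [Di, KL, LS]. It therefore suffices to prove our bounds for proportions of *all* pairs in $S^2$, and we may ignore finitely many groups. The last sentence of Theorem A follows from the preceding ones and the classification of finite simple groups.

## 2. Pairs with $\delta=1$

Let $\tau_1,\tau_2\in\mathrm{SL}_2(\mathbb Z)$ be the images of the automorphisms $(a,b)\mapsto(ab,b)$ and $(a,b)\mapsto(a,ba)$. They generate $\mathrm{SL}_2(\mathbb Z)$, and $\tau_2$ is conjugate to $\tau_1^{-1}$.

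For a prime $\ell$, call a finite-index normal subgroup of $\mathrm{SL}_2(\mathbb Z)$ *$\ell$-primary* if $\tau_1$ has $\ell$-power order modulo it. The following is a variant of the criteria in [Ch1, SW, Th].

**Proposition 2.1.** *Let $\varphi=(x,y)$ be a presentation of a finite group $G\ne1$ with $\delta(x,y)=1$. Then the stabilizer of $\ker\varphi$, which contains $\Gamma_\varphi$, is a proper subgroup of $\mathrm{SL}_2(\mathbb Z)$. Moreover, $\Gamma_\varphi\Lambda=\mathrm{SL}_2(\mathbb Z)$ whenever $\Lambda$ is a finite intersection of primary subgroups, for any primes.*

*Proof.* Suppose $\mathrm{Aut}^+(F_2)$ preserved $\ker\varphi$. Then every pair in the Nielsen class would be an image of $(x,y)$ under $\mathrm{Aut}(G)$. This would give $\delta=|x||y|>1$, a contradiction.

For the second claim, write $\Lambda=\bigcap_\ell\Lambda_\ell$ with distinct primes $\ell$ and with $\Lambda_\ell$ being $\ell$-primary. Put $Q_\ell=\mathrm{SL}_2(\mathbb Z)/\Lambda_\ell$. It suffices to show that $\Gamma_\varphi$ maps onto $\prod_\ell Q_\ell$.

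Fix $\ell$, and choose $(u,v)$ in the Nielsen class with $\ell\nmid|u||v|$. The elements $\tau_1^{|v|}$ and $\tau_2^{|u|}$ stabilize $(u,v)$. Hence, for some $\gamma\in\mathrm{SL}_2(\mathbb Z)$,
$$\gamma\tau_1^{|v|}\gamma^{-1},\ \gamma\tau_2^{|u|}\gamma^{-1}\in\Gamma_\varphi .$$
The $\ell$-parts of their images in the product are exactly their $Q_\ell$-components, so these components lie in the image of $\Gamma_\varphi$. They generate $Q_\ell$, because $|u|$ and $|v|$ are prime to $\ell$. Thus the image of $\Gamma_\varphi$ contains every factor. ∎

The principal congruence subgroup of level $\ell^k$ is $\ell$-primary. So $\delta=1$ implies that $\varphi$ is totally non-congruence.

The proposition gives more. If $H$ is a finite $\ell$-group, the kernel of the action on presentations of $H$ modulo $\mathrm{Inn}(H)$ is $\ell$-primary. So Theorem A also shows that almost all presentations $\varphi$ of $S$ satisfy $\Gamma_\varphi\Gamma_\psi=\mathrm{SL}_2(\mathbb Z)$ for every presentation $\psi$ of every finite *nilpotent* group.

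## 3. Two general lemmas

Let $G\neq1$ be a finite group. We write $\mathbb E$ for the uniform average and $\|f\|^2=\mathbb E|f|^2$. A *class density* is a non-negative class function of mean $1$. With $\chi$ ranging over the nontrivial irreducible characters, put
$$\rho(y)=\max_\chi\frac{|\chi(y)|}{\chi(1)},\qquad \mu(y)=\max_\chi\ \mathbb E_{z\in\langle y\rangle}\frac{\chi(z)}{\chi(1)} .$$
Thus $\mu(y)$ is the largest relative dimension of the fixed space of $y$ in a nontrivial irreducible representation. Hence
$$\mu(y)\le\mu(y^i),\qquad \mu(y)\le \frac1{|y|}+\max_{1\ne z\in\langle y\rangle}\rho(z).\tag{1}$$

For real class functions $f,h$, the orthogonality relations give
$$\mathbb E_x f(x)h(xz)=\sum_{\chi\in\mathrm{Irr}(G)}\overline{\langle f,\chi\rangle}\langle h,\chi\rangle\frac{\chi(z)}{\chi(1)}.\tag{2}$$
For a class density $f$, define
$$R_f(z)=\mathbb E_xf(x)f(xz)-1,\qquad V_f(y)=\mathbb E_x\Big(\mathbb E_{z\in\langle y\rangle}f(xz)-1\Big)^2 .$$
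Expanding the square and using (2), we get
$$V_f(y)=\mathbb E_{z\in\langle y\rangle}R_f(z)\le\mu(y)\|f\|^2.\tag{3}$$

**Lemma 3.1.** *Let $u,v$ be independent random elements of $G$ with class densities $f,h$, and let $\Omega\subseteq G^2$. The proportion $\beta$ of pairs whose Nielsen class misses $\Omega$ satisfies*
$$\beta\le \mathbb E_x\min\{1,V_h(x)\}+2\,\mathbb E_y\,h(y)V_f(y)+4\Pr\big((u,v)\notin\Omega\big).$$

*Proof.* Let $X\subseteq G$ be a union of cosets $x\langle y\rangle$, and put $\xi=|X|/|G|$. Averaging over cosets and applying Cauchy–Schwarz gives
$$\xi-\mathbb E(1_Xf)=\mathbb E_x1_X(x)\Big(1-\mathbb E_{z\in\langle y\rangle}f(xz)\Big)\le\sqrt{\xi V_f(y)}\le\tfrac12\big(\xi+V_f(y)\big).$$
Since also $\xi\le1$,
$$\xi\le\min\{1,V_f(y)\}+2\,\mathbb E(1_Xf).\tag{4}$$

Let $B$ be the set of pairs whose class misses $\Omega$. For fixed $x$, the set $\{y:(x,y)\in B\}$ is a union of cosets $y\langle x\rangle$. Apply (4) to it with the density $h$, and average over $x$:
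$$\beta\le\mathbb E_x\min\{1,V_h(x)\}+2\,\mathbb E_y\,h(y)\,\mathbb E_x1_B(x,y).$$
For fixed $y$, the set $\{x:(x,y)\in B\}$ is a union of cosets $x\langle y\rangle$. So (4) gives
$$\mathbb E_x1_B(x,y)\le V_f(y)+2\,\mathbb E_xf(x)1_B(x,y).$$
Substitute this into the previous inequality and use $B\cap\Omega=\varnothing$. ∎

For a large integer $N$, put $L=N/(\log N)^5$. Let $k=3$ if $N$ is odd and $k=4$ if $N$ is even. Let $\mathcal P_N$ be the family of $k$-element sets of primes, all at least $L$, with sum $N$.

**Lemma 3.2.** *For large $N$ we have $|\mathcal P_N|\gg N^{k-1}/(\log N)^4$, and each prime belongs to $O(N^{k-2})$ members of $\mathcal P_N$. In particular, $\mathcal P_N$ has two disjoint members.*

*Proof.* By Vinogradov's theorem [Va, Ch. 3], a large odd $N$ is a sum of three primes in $\gg N^2/(\log N)^3$ ways. For even $N$, first subtract an odd prime at most $N/2$. This gives $\gg N^3/(\log N)^4$ representations by four primes.

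Among $k$-tuples of positive integers with sum $N$, only $O(N^{k-2})$ have a prescribed entry or a repeated entry. Only $O(LN^{k-2})$ have an entry less than $L$. The claims follow. ∎

## 4. Alternating groups

We prove Theorem B for $A_n$, which implies Theorem A for $A_n$. Assume $n$ is large, and put $N=n$ and $L=n/(\log n)^5$. Write $X\lesssim Y$ if $X\le C(\log n)^CY$.

For a permutation $\sigma$, let $\mathrm{fix}(\sigma)$ be its number of fixed points and let $s(\sigma)=n-\mathrm{fix}(\sigma)$. Roichman's theorem [Ro] gives absolute constants $b>0$ and $0<\theta<1$ such that, for $n>4$, $\lambda\vdash n$ and $\sigma\in S_n$,
$$\frac{|\chi_\lambda(\sigma)|}{\chi_\lambda(1)}\le\max\Big\{\frac{\lambda_1}n,\frac{\lambda_1'}n,\theta\Big\}^{b\,s(\sigma)}.$$
Call $\lambda$ *long* if $\max(\lambda_1,\lambda_1')>n-L$. Then
$$|\chi_\lambda(\sigma)|/\chi_\lambda(1)\le e^{-b\,s(\sigma)/(\log n)^5}\qquad\text{if $\lambda$ is not long.}\tag{5}$$

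For $P\in\mathcal P_n$, let $C_P\subseteq A_n$ be the $S_n$-class whose cycle lengths are the elements of $P$. Choose $P$ uniformly from $\mathcal P_n$, and then an element uniformly from $C_P$. Let $f$ be the resulting class density on $A_n$. By Lemma 3.2,
$$\|f\|^2\le\max f\le n^k/|\mathcal P_n|\lesssim n .$$
We will apply Lemma 3.1 with $h=f$ and with $\Omega$ the set of coprime pairs.

**Lemma 4.1.** *Let $\lambda$ be long and $u\in C_P$. Then $\chi_\lambda(u)$ is independent of $P$. It equals $\pm1$ if $\lambda$ is a hook, and $0$ otherwise.*

*Proof.* Since $u$ is even, we may transpose $\lambda$ and assume $\lambda_1>n-L$. By Young's rule, $\chi_\lambda$ is an integer combination of permutation characters on tabloids of shapes $\nu$ with $\nu_1\ge\lambda_1$.

Neither $u$ nor an $n$-cycle has a nonempty invariant set of size less than $L$. So neither fixes a tabloid of such a shape $\nu\neq(n)$. Therefore $\chi_\lambda(u)$ equals the value of $\chi_\lambda$ on an $n$-cycle, which is as stated by the Murnaghan–Nakayama rule. ∎

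**Lemma 4.2.** *For $\sigma\in A_n$ we have $R_f(\sigma)\lesssim\dfrac{\mathrm{fix}(\sigma)+1}{s(\sigma)+1}$.*

*Proof.* For $\sigma=1$ this follows from $\|f\|^2\lesssim n$. So assume $s=s(\sigma)\ge1$.

Extend $2f$ by zero to $S_n$, and write the extension as $\sum a_\lambda\chi_\lambda$. Then $a_\lambda$ is the average over $P$ of the value of $\chi_\lambda$ on $C_P$, and $\sum a_\lambda^2=2\|f\|^2\lesssim n$. By (2) for $S_n$,
$$2\big(1+R_f(\sigma)\big)=\sum_\lambda a_\lambda^2\frac{\chi_\lambda(\sigma)}{\chi_\lambda(1)}.$$
There are $n$ hooks, so Lemma 4.1 and (5) give
$$2\big(1+R_f(\sigma)\big)\le\sum_{\lambda\text{ hook}}\frac{\chi_\lambda(\sigma)}{\chi_\lambda(1)}+\Big(n+\sum_\lambda a_\lambda^2\Big)e^{-bs/(\log n)^5}.$$
The last term is $\lesssim n/s^2$.

The hook sum has a classical integral form (compare [Bo, St]). Let $\chi_j$ be the character of the hook $(n-j,1^j)$. It is the $j$th exterior power of the standard character. If $\sigma$ has cycle lengths $m_i$, it follows that
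$$\sum_j\chi_j(\sigma)z^j=\frac{1}{1+z}\prod_i\big(1-(-z)^{m_i}\big).$$
Also $1/\chi_j(1)=\binom{n-1}{j}^{-1}=n\int_0^1t^j(1-t)^{n-1-j}\,dt$. Hence
$$\sum_j\frac{\chi_j(\sigma)}{\chi_j(1)}=n\int_0^1\prod_i\big((1-t)^{m_i}-(-t)^{m_i}\big)\,dt .$$

A factor with $m_i=1$ equals $1$. A factor with $m_i\ge2$ has absolute value at most $((1-t)^2+t^2)^{m_i/2}\le e^{-m_it(1-t)}$. So the integral is at most
$$2\int_0^{1/2}e^{-st(1-t)}dt\le2\int_0^{1/2}(1-2t)e^{-st(1-t)}dt+4\int_0^\infty te^{-st/2}dt\le\frac2s+\frac{16}{s^2}.$$
Thus $R_f(\sigma)\lesssim(n-s)/s+n/s^2$. Substituting $n=\mathrm{fix}(\sigma)+s$ proves the lemma. ∎

**Lemma 4.3.** *We have $V_f(y)\lesssim1/n$ whenever $f(y)>0$. Also $\mathbb E_{y\in A_n}V_f(y)\lesssim1/n$.*

*Proof.* By (3) and Lemma 4.2,
$$V_f(y)\lesssim\mathbb E_{\sigma\in\langle y\rangle}\frac{\mathrm{fix}(\sigma)+1}{s(\sigma)+1}.\tag{6}$$
Let $y\in C_P$. Then $|y|\ge L^3$, and every nontrivial power of $y$ moves at least $L$ points. The mean of $\mathrm{fix}$ on $\langle y\rangle$ is the number of cycles of $y$, which is at most $4$. So the average in (6) is at most $(n+1)/L^3+5/L\lesssim1/n$.

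For the second claim, we may average the right side of (6) over $y\in S_n$, at the cost of a factor $2$. Take $\sigma=y^i$ with $i$ uniform in $\{1,\dots,n!\}$. We have
$$\frac{\mathrm{fix}(\sigma)+1}{s(\sigma)+1}\le\frac{2\,\mathrm{fix}(\sigma)}{s(\sigma)+1}+\frac1{n+1},$$
so it suffices to bound $J=\mathbb E_{y,i}\big[\mathrm{fix}(y^i)/(s(y^i)+1)\big]$.

The length $m$ of the cycle of $y$ through a given point is uniform in $\{1,\dots,n\}$. That point is fixed by $y^i$ exactly when $m\mid i$. Given the cycle, $y$ induces a uniform permutation $z$ of the other $n-m$ points. Therefore
$$J=\sum_{m=1}^n\frac1m\,\mathbb E\Big[\frac1{s(z^i)+1}\ \Big|\ m\text{ divides } i\Big],\qquad\text{and}\qquad \frac1{s(z^i)+1}\le\frac{1+\mathrm{fix}(z^i)}{n-m+1}.$$

Put $H=\sum_{j\le n}1/j$. Let $d_m$ be the number of divisors $d$ of $m$ with $d\le n-m$. For each $j\le n-m$, the expected number of points in $j$-cycles of $z$ is $1$. Hence
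$$\mathbb E\big[\mathrm{fix}(z^i)\ \big|\ m\text{ divides } i\big]=\sum_{j\le n-m}\frac{\gcd(j,m)}j\le Hd_m ,$$
and so
$$J\le\frac1{n+1}\sum_{m=1}^n\Big(\frac1m+\frac1{n-m+1}\Big)(1+Hd_m).$$
For fixed $d$, the sum of $\frac1m+\frac1{n-m+1}$ over the multiples $m\le n-d$ of $d$ is at most $2H/d$. Summing over $d$ gives $J\le(2H+2H^3)/(n+1)$. ∎

**Lemma 4.4.** *If $u,v$ are independent with density $f$, then $\Pr\big((u,v)\text{ is not coprime}\big)\lesssim1/n$.*

*Proof.* Let $u\in C_P$ and $v\in C_Q$. By Lemma 3.2, $\Pr(P\cap Q\ne\varnothing)\lesssim1/n$.

Now condition on $P$ and $Q$. The density of $uv$ on $S_n$ is $\sum_\lambda\chi_\lambda(u)\chi_\lambda(v)\chi_\lambda/\chi_\lambda(1)$. The two linear characters contribute $1+\mathrm{sgn}$, the density of the uniform distribution on $A_n$.

We have $s(v)=n$ and $\sum_\lambda\chi_\lambda(u)^2=|C_{S_n}(u)|\le n^4$. By Lemma 4.1 and (5), the sum of the remaining terms has squared norm at most
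$$\sum_{j=1}^{n-2}\binom{n-1}j^{-2}+n^4e^{-2bL}\ll n^{-2}.$$
So $uv$ is within total variation distance $O(1/n)$ of uniform on $A_n$.

A uniform element of $A_n$ has order divisible by a given prime $m\ge L$ with probability at most $2\sum_{j\le n}1/(jm)\lesssim1/n$. Sum this over the at most eight primes in $P\cup Q$. ∎

By Lemmas 4.3 and 4.4, all three terms in Lemma 3.1 are $\lesssim1/n$. This proves Theorems A and B for $A_n$.

## 5. Groups of Lie type

### 5.1. Tools

Write $S=G/Z$. Here $G=\mathbf G^F$, the algebraic group $\mathbf G$ is simple and simply connected of rank $r$, and $Z=Z(G)$ has order at most $r+1$. In characteristic $2$ we treat type $B_r$ as type $C_r$. For $g\in G$, the symbols $\rho(g)$ and $\mu(g)$ refer to the image of $g$ in $S$. The semisimple part of $g$ is written $g_s$; it is a power of $g$.

Let $W$ be the Weyl group, and let $T_w\le G$ be the finite maximal torus of type $w\in W$. It contains $Z$, is generated by $r$ elements, and has order at least $(q-1)^r$ [Ca, Ch. 3].

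For classical groups, put $N=r+1$ in the linear and unitary cases and $N=r$ otherwise. The natural module has dimension $N$ in the first two cases, and $2N$ or $2N+1$ otherwise.

We use the following published results.

**(F1)** [BPS] For every prime $\ell$, the proportion of elements of $S$ of order prime to $\ell$ is at least $1/(2d)$ if $S$ is classical of dimension $d$. It is at least $1/15$ if $S$ is exceptional. So it is always at least $1/(15r)$.

**(F2)** [Gl] We have $\rho(g)\ll q^{-1/2}$ for $g\notin Z$.

**(F3)** [LST, Theorem 1.2.1] If $S$ is classical, then $\rho(g)\le q^{-c\sqrt{\mathrm{supp}(g)}}$. Here $\mathrm{supp}(g)$ is the codimension of the largest eigenspace of $g$ on the natural module over $\overline{\mathbb F}_q$.

**(F4)** [Le, NP] For every class function $h$ on $G$,
$$\mathbb E_{g\in G}\,h(g_s)=\mathbb E_{w\in W}\,\mathbb E_{t\in T_w}h(t).$$
This also follows by pairing $g\mapsto h(g_s)$ with the identity $1_G=\mathbb E_wR_{T_w}(1)$; see [Ca, §7.6].

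**(F5)** (Tori of classical groups; see [BG, NP].) Each $w\in W$ determines a permutation $\pi_w\in S_N$, which is uniform when $w$ is. It also determines a sign $\epsilon_i=\pm1$ for each cycle of $\pi_w$. If the cycle lengths are $m_i$, then $|T_w|$ divides $\prod_i(q^{m_i}-\epsilon_i)$. For every prime $\ell\nmid q^2-1$, the groups $T_w$ and $\prod_i\mathbb Z/(q^{m_i}-\epsilon_i)$ have isomorphic Sylow $\ell$-subgroups.

We also need three elementary observations.

*Orders in abelian groups.* If a finite abelian group $A$ has an element of order $M$, then it has a cyclic quotient of order $M$. Hence
$$\mathbb E_{t\in A}\frac1{|t|}\le\frac{\#\{d:d\mid M\}}M\le\frac2{\sqrt M}.\tag{7}$$

*Supports.* Let $S$ be classical. For a prime $\ell\nmid q$, let $e(\ell)$ be the order of $q^2$ modulo $\ell$. Primes dividing $|Z|$ have $e(\ell)=1$.

Suppose $\ell$ divides $|g|$ and $e(\ell)>1$. Then $g$ has an eigenvalue of order divisible by $\ell$. The spectrum of $g$ is stable under $\lambda\mapsto\lambda^{q^2}$, so $g$ has at least $e(\ell)$ distinct eigenvalues. Thus $\mathrm{supp}(g)\ge e(\ell)/2$, and (F3) gives
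$$\rho(g)\le q^{-c\sqrt{e(\ell)}}.\tag{8}$$

*Primitive divisors.* Let $m\ge3$ and $\epsilon=\pm1$. Put $j=m$ if $\epsilon=1$, and $j=2m$ if $\epsilon=-1$. Let $M(m,\epsilon)$ be the largest divisor of the cyclotomic value $\Phi_j(q)$ composed of primes modulo which $q$ has order $j$.

Then $M(m,\epsilon)$ divides $q^m-\epsilon$. Its prime divisors satisfy $e(\ell)\ge m/2$, and they satisfy $e(\ell)=m$ when $m$ is odd. For $j\ge3$, any other prime divisor of $\Phi_j(q)$ divides $j$ and occurs only to the first power. Also $\Phi_j(q)\ge q^{\deg\Phi_j}\prod_{d\ge1}(1-2^{-d})$ and $\deg\Phi_j\ge\sqrt{j/2}$. Therefore
$$M(m,\epsilon)\ge\frac{\Phi_j(q)}{2m}\ge\frac{q^{\sqrt{m/2}}}{8m}.\tag{9}$$

### 5.2. Fixed spaces of a random element

**Lemma 5.1.** *For every $S$ of Lie type, $\mathbb E\,\mu\ll q^{-1/2}$.*

*Proof.* The group $T_w/Z$ has $r$ generators and order at least $((q-1)/2)^r$. So it has an element of order at least $(q-1)/2$. By (1), (7) and (F2), we get $\mathbb E_{t\in T_w}\mu(t)\ll q^{-1/2}$. Now use $\mu(g)\le\mu(g_s)$ and (F4). ∎

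**Lemma 5.2.** *If $S$ is classical, $N$ is large and $K\ge1$, then*
$$\mathbb E\min\{1,K\mu\}\ll N2^{-\sqrt N}+Kq^{-cN^{1/4}}.$$

*Proof.* The mean of $2^{\#\text{cycles}}$ on $S_N$ is $N+1$. So, outside an event of probability at most $(N+1)2^{-\sqrt N}$, the permutation $\pi_w$ has a cycle of length $m\ge\sqrt N$.

Fix such a $w$, let $\epsilon$ be the sign of that cycle, and put $M=M(m,\epsilon)$. By (9), $M\ge q^{N^{1/4}/2}$. Let $A$ be the Hall subgroup of $T_w$ for the primes dividing $M$. It meets $Z$ trivially, and by (F5) it has an element of order $M$.

For uniform $t\in T_w$, the $A$-component of $t$ is a power of $t$ and is uniform in $A$. By (8), every nontrivial element of $A$ has $\rho\le q^{-cN^{1/4}}$. So (1) and (7) give $\mathbb E_{t\in T_w}\mu(t)\ll q^{-cN^{1/4}}$.

Finally, use $\mu(g)\le\mu(g_s)$ and apply (F4) to $\min\{1,K\mu\}$. ∎

### 5.3. Proof of Theorem A for groups of Lie type

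Lemma 5.2 with $K=1$ gives $\mathbb E\mu\ll e^{-cr^{1/4}}$ in large rank. In bounded rank this estimate is trivial. Taking a weighted geometric mean with Lemma 5.1, we obtain
$$\mathbb E\mu\ll q^{-3/8}e^{-cr^{1/4}}.$$

Fix a prime $\ell$. Let $A\subseteq S$ be the set of elements of order prime to $\ell$. Apply Lemma 3.1 with $\Omega=A\times A$ and $f=h=(|S|/|A|)1_A$. The third term vanishes. By (F1), $\|f\|^2=\max f\le15r$. So by (3), the proportion of pairs with $\ell\mid\delta(x,y)$ is $O(r^2\,\mathbb E\mu)$.

At most $\log_2|S|\ll r^2\log q$ primes divide $|S|$. Summing over them, the proportion of pairs with $\delta>1$ is
$$\ll r^4(\log q)\,q^{-3/8}e^{-cr^{1/4}}.$$
This is $O(q^{-1/3}e^{-cr^{1/4}})$ after decreasing $c$. Together with Section 4 and Proposition 2.1, this proves Theorem A. ∎

### 5.4. Proof of Theorem B for classical groups

We may assume $N$ is large. Put $L=N/(\log N)^5$. For $P\in\mathcal P_N$, let $X(P)$ be the set of $g\in G$ such that
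$$\gcd(|g|,q)=1,\qquad |g|\ge q^{N/2},\qquad\{e(\ell):\ell\text{ a prime dividing }|g|\}=P .$$

**Lemma 5.3.** *We have $|X(P)|/|G|\ge(qN)^{-C}$.*

*Proof.* We first show that every $t\in X(P)$ has only simple eigenvalues on the natural module. Consider the group generated by $\lambda\mapsto\lambda^{q^2}$, together with $\lambda\mapsto\lambda^{-1}$ in the symplectic and orthogonal cases. It permutes the eigenvalues of $t$ and preserves their multiplicities.

For each $m\in P$, some eigenvalue has order divisible by a prime $\ell$ with $e(\ell)=m$. Its orbit has length divisible by $m$. In the symplectic and orthogonal cases the length is divisible by $2m$, because $m$ is odd and so $-1$ is not a power of $q^2$ modulo $\ell$.

Different $m$ give different orbits, since $L^2>2N+1$. These orbits therefore contain at least $N$ distinct eigenvalues in the linear and unitary cases, and at least $2N$ otherwise. This leaves at most one dimension, while each orbit has more than one element. So all eigenvalues are simple.

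It follows that no nontrivial unipotent element commutes with $t$. Hence $g_s\in X(P)$ if and only if $g\in X(P)$, and (F4) gives
$$\frac{|X(P)|}{|G|}=\mathbb E_w\frac{|X(P)\cap T_w|}{|T_w|}.$$

With probability $\prod_{m\in P}m^{-1}\ge N^{-4}$, the cycle lengths of $\pi_w$ are the elements of $P$. Fix such a $w$, with signs $\epsilon_m$. By (F5), $|T_w|\le16q^N$. The numbers $M(m,\epsilon_m)$ are pairwise coprime, so $T_w$ has a cyclic subgroup $Y$ of order $\prod_{m\in P}M(m,\epsilon_m)$.

As $m$ is an odd prime, the cyclotomic value in (9) is $(q^m-\epsilon_m)/(q-\epsilon_m)\ge q^{m-2}$. Thus
$$|Y|\ge q^{N-8}/(2N)^4\ge q^{N/2}.$$
Every generator of $Y$ therefore lies in $X(P)$. The index of $Y$ in $T_w$ is $O(q^8N^4)$, and the proportion of generators in $Y$ is
$$\prod_{\ell\,\mid\,|Y|}\Big(1-\frac1\ell\Big)\ge\frac1{1+\log_2|Y|}\gg\frac1{qN}.$$
Multiplying these estimates proves the lemma. ∎

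By Lemma 3.2, choose disjoint $P_1,P_2\in\mathcal P_N$. Let $f,h$ be the densities of the uniform distributions on the images of $X(P_1),X(P_2)$ in $S$. Elements of $X(P_i)$ keep their orders in $S$, since these orders are prime to $|Z|$. By Lemma 5.3,
$$\|f\|^2,\ \|h\|^2\le K:=(qN)^C\le q^{C(1+\log_2N)}.$$
Apply Lemma 3.1 with $\Omega$ the set of coprime pairs. We bound its three terms uniformly in $q$.

*First term.* By (3) and Lemma 5.2, it is $\ll N2^{-\sqrt N}+Kq^{-cN^{1/4}}\ll1/N$.

*Second term.* Suppose $h(v)>0$. By (8), every nontrivial power of $v$ has $\rho\le q^{-c\sqrt L}$. By (1) and (3),
$$V_f(v)\le K\big(q^{-N/2}+q^{-c\sqrt L}\big)\ll1/N .$$

*Third term.* Let $D$ be the set of elements of $S$ whose order is divisible by a prime $\ell\nmid q$ with $e(\ell)\in P_1\cup P_2$. If $f(u)h(v)>0$, then $|u|$ and $|v|$ are coprime, because $P_1\cap P_2=\varnothing$. If also $uv\notin D$, then $(u,v)$ is a coprime pair.

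By (F5), if such a prime $\ell$ divides $|T_w|$, then $e(\ell)$ divides a cycle length of $\pi_w$. So (F4) gives
$$\frac{|D|}{|S|}\le\sum_{m\in P_1\cup P_2}\ \sum_{j\le N}\frac1{jm}\ll\frac{(\log N)^6}N .$$
For each $v$ with $h(v)>0$, (2) and Cauchy–Schwarz now give
$$\mathbb E_xf(x)1_D(xv)\le\frac{|D|}{|S|}+\rho(v)\|f\|\le\frac{|D|}{|S|}+q^{-c\sqrt L}\sqrt K\ll\frac{(\log N)^6}N .$$

Hence the proportion of pairs whose Nielsen class contains no coprime pair is $O((\log N)^6/N)$. This completes the proof of Theorem B. ∎

## References

- [BG] A. A. Buturlakin, M. A. Grechkoseeva, The cyclic structure of maximal tori of the finite classical groups, *Algebra Logic* 46 (2007).
- [BGS] J. Bourgain, A. Gamburd, P. Sarnak, Markoff triples and strong approximation, *C. R. Math.* 354 (2016).
- [Bo] G. Boccara, Nombre de représentations d'une permutation comme produit de deux cycles de longueurs données, *Discrete Math.* 29 (1980).
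- [BPS] L. Babai, P. P. Pálfy, J. Saxl, On the number of $p$-regular elements in finite simple groups, *LMS J. Comput. Math.* 12 (2009).
- [Ca] R. W. Carter, *Finite Groups of Lie Type*, Wiley, 1985.
- [Ch1] W. Y. Chen, Moduli interpretations for noncongruence modular curves, *Math. Ann.* 371 (2018).
- [Ch2] W. Y. Chen, Stable reduction and large Nielsen orbits on generalized Markoff surfaces, arXiv:2610.16407.
- [CLT1] W. Y. Chen, A. Lubotzky, P. H. Tiep, Non-congruence presentations of finite simple groups, arXiv:2407.19047.
- [CLT2] W. Y. Chen, A. Lubotzky, P. H. Tiep, Finite simple characteristic quotients of the free group of rank 2, arXiv:2308.14302.
- [Di] J. D. Dixon, The probability of generating the symmetric group, *Math. Z.* 110 (1969).
- [Gl] D. Gluck, Sharper character value estimates for groups of Lie type, *J. Algebra* 174 (1995).
- [Go] W. T. Gowers, Quasirandom groups, *Combin. Probab. Comput.* 17 (2008).
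- [J] M. Jiang, An explicit uniform connectivity bound for generalized Markoff graphs, arXiv:2611.24452.
- [KL] W. M. Kantor, A. Lubotzky, The probability of generating a finite classical group, *Geom. Dedicata* 36 (1990).
- [KN] N. Kingsbury-Neuschotz, Strong approximation for the relative character variety of the four-times punctured sphere, arXiv:2603.04096.
- [Le] G. I. Lehrer, Rational tori, semisimple orbits and the topology of hyperplane complements, *Comment. Math. Helv.* 67 (1992).
- [LS] M. W. Liebeck, A. Shalev, The probability of generating a finite simple group, *Geom. Dedicata* 56 (1995).
- [LST] M. Larsen, A. Shalev, P. H. Tiep, The Waring problem for finite simple groups, *Ann. of Math.* 174 (2011).
- [NP] A. C. Niemeyer, C. E. Praeger, Estimating proportions of elements in finite groups of Lie type, *J. Algebra* 324 (2010).
- [Ro] Y. Roichman, Upper bound on the characters of the symmetric groups, *Invent. Math.* 125 (1996).
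- [St] R. P. Stanley, Factorization of permutations into $n$-cycles, *Discrete Math.* 37 (1981).
- [SW] J.-C. Schlage-Puchta, G. Weitze-Schmithüsen, Totally non congruence Veech groups, arXiv:1802.05024.
- [Th] A. Thevis, Regular origamis with totally non-congruence groups as Veech groups, arXiv:2104.11938.
- [Va] R. C. Vaughan, *The Hardy–Littlewood Method*, 2nd ed., Cambridge University Press, 1997.
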